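# Eliminating Equality from First-Order Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence that does not mention equality and is provable with equality is also provable without it. The classical transformation passes through cut elimination and can lengthen a proof by a tower of exponentials. We show that the true cost is doubly exponential. Every proof of size $s$, with arbitrary cuts and function symbols, can be turned into an equality-free proof of size $2^{2^{O(s)}}$. Conversely, two unary function symbols suffice to make a doubly exponential increase unavoidable. Our transformation treats each quantifier inference as an amalgamation problem between a context and a witness, and keeps the information they share small by counting nodes and edges in their congruence graphs.

## 1. Introduction

The *conservativity of equality* is one of the basic facts of first-order logic: the equality axioms prove no new theorem in which $=$ does not occur. They can still shorten proofs, since cut formulas may use $=$ to name an element or to state that it is unique. It is natural to ask how much they save.

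If there are no function symbols, the saving is polynomial, because equality can be replaced by indistinguishability. With function symbols, indistinguishability is an infinite conjunction, and the standard argument first eliminates cuts. That step has non-elementary cost [Sta79]. Pudlák asked the analogous question for Skolem functions [CK93, Problem 22], and it has been studied in [Avi03, BHW12, Kom19]. For equality we have not found the question stated in print, nor any elementary upper bound or superpolynomial lower bound for proofs with cuts.

In this paper we answer it. Call a formula *plain* if $=$ does not occur in it.

**Theorem 1.1.**

1. If a plain sentence has a proof of size $s$ in the sequent calculus with equality, then it has a proof of size $2^{2^{O(s)}}$ without equality.
2. There are plain sentences, over a fixed signature with two unary function symbols, that have proofs of size $n^{O(1)}$ with equality and need size $2^{\Omega(2^n)}$ without it.

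Cuts are unrestricted in both calculi.

Our construction shares a viewpoint with the ground interpolation method of Fuchs, Goel, Grundy, Krstić and Tinelli [FGGKT12]. They color the equality reasoning of two parties $A$ and $B$, and route every congruence step that mixes the colors through a shared term (see also [YM05]). Each party then needs only a summary of the other, stated in shared terms. A similar situation arises at every quantifier inference, with the rest of the sequent as $A$ and the witness of the quantifier as $B$. The difficulty is that summaries can grow with each nested quantifier. We control them with a counting function borrowed from Hrushovski [Hru93].

We recall the finite approximations of equality in §2 and illustrate the difficulty in §3. The transformation is defined and proved correct in §4, and the lower bound is proved in §5. Earlier methods are compared with ours in §6.

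### 1.1. Formal preliminaries

LK is Gentzen's sequent calculus with cut, over $\top,\bot,\neg,\wedge,\vee,\exists$. The symbols $\forall,\to,\leftrightarrow$ are abbreviations. LK$^=$ adds the initial sequents

$$\vdash t=t,\qquad \bar t=\bar u\vdash f(\bar t)=f(\bar u),\qquad \bar t=\bar u,\ P(\bar t)\vdash P(\bar u),$$

where $P$ may be $=$. Constants are function symbols of arity zero. No variable occurs both free and bound in a proof. Proofs may be trees or directed acyclic graphs, and their *size* is the number of symbols in them. A *refutation* of $\psi$ is a proof of the sequent $\psi\vdash$. The *depth* of a formula is its quantifier depth.

## 2. Approximating Equality

Fix a signature with at most $s$ symbols and at most $s$ argument places in total. Write $\bar z[i{:=}x]$ for the tuple $\bar z$ with $x$ in place $i$. Define plain formulas $\equiv_j$ by

$$x\equiv_0y\ :=\ \bigwedge_{P,i}\forall\bar z\,\big(P(\bar z[i{:=}x])\leftrightarrow P(\bar z[i{:=}y])\big),$$

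$$x\equiv_{j+1}y\ :=\ x\equiv_jy\ \wedge\ \bigwedge_{f,i}\forall\bar z\ f(\bar z[i{:=}x])\equiv_jf(\bar z[i{:=}y]).$$

Here $P$ ranges over the predicate symbols other than $=$, and $f$ over the function symbols.

**Lemma 2.1.** For $j\le s$, the following have LK-proofs of size $s^{O(s)}$.

1. $\equiv_j$ is an equivalence relation, and $\equiv_{j+1}$ implies $\equiv_j$.
2. $\bar x\equiv_{j+1}\bar y\to f(\bar x)\equiv_jf(\bar y)$.
3. $\bar x\equiv_0\bar y\to(P(\bar x)\leftrightarrow P(\bar y))$.

*Proof.* Part (1) follows by induction on $j$. For (2) and (3), change the arguments one at a time and use transitivity. The formula $\equiv_j$ consists of at most $(s+1)^j$ copies of $\equiv_0$, with terms of size $O(js)$ substituted in them. ∎

Without function symbols, $\equiv_0$ satisfies all the equality axioms and can replace $=$ throughout a proof. With function symbols, no fixed level will do.

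**Example 2.2.** Let $f$ be the successor function on $\mathbb N$, and let $P$ hold only of $j+2$. Then $0\equiv_j1$ holds, but $f(0)\equiv_jf(1)$ fails. ∎

## 3. Contexts and Witnesses

We will not define equality on the elements of the domain. Instead, variables will denote nodes of a graph, each node will be labelled with an element, and $=$ will mean "same node". The graph must grow when a quantifier supplies a witness. Two examples show what can go wrong.

**Example 3.1.** Suppose the context of an inference satisfies $A=\{u=f(x),\ x'=g(u)\}$. Suppose a formula $\exists y\,\psi(x,x',y)$ offers a witness satisfying $B=\{y=f(x),\ g(y)\neq x'\}$. Both sets are consistent with $x\ne x'$, but their union is inconsistent, with ground interpolant $g(f(x))=x'$. So a witness cannot be chosen by looking at $x$ and $x'$ alone. The context must first reveal the node $u$. ∎

**Example 3.2.** Suppose we admit every consistent witness. Then $f(y)=x\wedge g(y)=x'$ can be solved for all $x,x'$, so every pair has a code. If instead we work in the term algebra, any binary symbol is a pairing function. Theories of pairing are non-elementary [FR79], so neither choice promises a small translation.

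We will admit a witness only if it brings at least as many nodes as equations. The witness $y$ above brings one node and two equations, and is refused. ∎

## 4. Equality-Free Proofs From Congruence Graphs

Throughout this section, $\Pi$ is an LK$^=$-proof of size $s$ of a plain sentence. The signature consists of the symbols that occur in $\Pi$.

### 4.1. Graphs and Their Completions

A *graph* $C$ is a finite set of nodes with a set of *edges* $(f,\bar a,b)$. Here $f$ is a function symbol, $\bar a$ is a tuple of nodes called the *arguments*, and the node $b$ is the *result*. There is at most one edge for each pair $(f,\bar a)$. Thus a graph is the output of congruence closure, with each class contracted to a node.

Sets of nodes are always regarded as induced subgraphs, and $C\subseteq A$ means that $C$ is an induced subgraph of $A$. A set is *closed* if it contains the result of every edge whose arguments it contains.

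The *completion* $\widehat C$ is the algebra obtained by repeatedly adding, for each pair $(f,\bar a)$ with no edge, a *new* node $f(\bar a)$ together with its *defining edge*. We use two properties constantly:

- an edge of $\widehat C$ whose result is in $C$ is an edge of $C$;
- a new node is the result of its defining edge only.

A finite set $Z\subseteq\widehat C$ is *full* if it contains $C$ and the arguments of each of its new nodes. The completion of a full set is again $\widehat C$. The *weight* of a node is the least value of $|Z\setminus C|$ over full sets $Z$ containing it. The nodes of weight at most $r$ form a full set $\widehat C[r]$.

If $C\subseteq A$, there is a unique homomorphism $h:\widehat C\to\widehat A$ that fixes $C$. If $Z$ is full then so is $A\cup h(Z)$. Hence $h$ does not increase weights.

### 4.2. Strong Subgraphs

For a finite set $X$ of nodes, let $\delta(X)$ be its number of nodes minus its number of edges. Counting edges gives

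$$\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y).\tag{1}$$

Write $C\le_rA$ if $C\subseteq A$ and $\delta(X)\ge\delta(C)$ whenever $C\subseteq X\subseteq A$ and $|X\setminus C|\le r$. Write $C\le A$ if this holds for all $r$.

In Example 3.1, the set $C=\{x,x'\}$ has $\delta(C)=2$, while the graph of $A$ has $\delta(A)=1$. So $C\le_1A$ fails. Part (2) of the next lemma says that when $C\le_rA$ holds, $A$ has no short equation over $C$ left to reveal.

**Lemma 4.1.** Let $C\le_rA$, and let $h:\widehat C\to\widehat A$ be as above.

1. Every finite $X\subseteq\widehat A$ satisfies $\delta(X)\ge\delta(X\cap A)$. Hence $\delta(X)\ge\delta(C)$ if $C\subseteq X$ and $|X\setminus C|\le r$.
2. If $Z\subseteq\widehat C$ is full and $|Z\setminus C|\le r$, then $\delta(Z)=\delta(C)$ and $h$ maps $Z$ isomorphically onto $h(Z)$. In particular, $h$ is injective on $\widehat C[r/2]$.
3. If $A\le G$, then $C\le_rG$.

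*Proof.* (1) An edge of $X$ that is not in $X\cap A$ is the defining edge of a node of $X\setminus A$.

(2) Build $Z$ from $C$ one node at a time, arguments first. Each step adds one node and one edge, so $\delta(Z)=\delta(C)$.

Suppose $h$ is an isomorphism on the part $Z'$ built so far, and let $z=f(\bar a)$ be the next node. The set $Z'$ has no edge for $(f,\bar a)$, so $h(Z')$ has none for $(f,h\bar a)$. Thus $h(z)\notin h(Z')$. Adding $h(z)$ adds the edge $(f,h\bar a,hz)$. A second additional edge would make $\delta$ smaller than $\delta(C)$, contrary to (1). So $h$ is an isomorphism on $Z'\cup\{z\}$.

Finally, any two nodes of weight at most $r/2$ lie in one such set $Z$.

(3) For $X\subseteq G$, inequality (1) gives $\delta(X)\ge\delta(X\cap A)+\delta(X\cup A)-\delta(A)\ge\delta(X\cap A)$. ∎

When $C\le B$, part (2) lets us regard $\widehat C$ as a subalgebra of $\widehat B$.

**Lemma 4.2.** Let $C\le B$.

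1. $B\cap\widehat C$ is the least closed subset of $B$ containing $C$, and it is full in $\widehat C$.
2. A new node of $\widehat B$ lies in $\widehat C$ if and only if all its arguments do.
3. $\widehat B[r]\cap\widehat C\subseteq\widehat C[\,r+|B\setminus C|\,]$.

*Proof.* Consider a node $a\in\widehat C\setminus C$ and its defining edge in $\widehat C$. If $a\in B$, this edge is an edge of $B$, which gives (1) by induction on $a$. Otherwise it is also the defining edge of $a$ in $\widehat B$, which gives (2).

The same two cases show that $Z\cap\widehat C$ is full in $\widehat C$ whenever $Z$ is full in $\widehat B$. This gives (3). ∎

The next lemma shows that the summary of a witness is small, however large the graph around it.

**Lemma 4.3.** Let $r\ge1$, $C\le_{4r}G$ and $b\in G$. There is a set $B$ containing $b$ such that $C\le B\le_rG$ and $|B\setminus C|\le r+1$.

*Proof.* Let $B_0=C\cup\{b\}$, so that $\delta(B_0)\le\delta(C)+1$. If $B_0\le_rG$, take $B=B_0$.

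Otherwise some $B\supseteq B_0$ with $|B\setminus B_0|\le r$ has $\delta(B)<\delta(B_0)$, and so $\delta(B)\le\delta(C)$. Any $X\supseteq B$ with $|X\setminus B|\le r$ has at most $2r+1$ nodes outside $C$. Hence $\delta(X)\ge\delta(C)\ge\delta(B)$, which shows $B\le_rG$.

In both cases $C\le B$, because $|B\setminus C|\le4r$. ∎

### 4.3. Colored Graphs

We now join a context $A$ and a witness $B$ that share a subgraph $C$. A congruence step can connect the two colors only through a term over $C$. So we identify those terms first, and then check that nothing else is merged.

**Lemma 4.4.** Let $r\ge1$, $C\le_{4r}A$, $C\le B$ and $|B\setminus C|\le r+1$. There is a graph $G$ containing $A$ and a copy of $B$ over $C$, again called $B$, such that:

1. $A\le G$ and $|G\setminus A|\le r+1$;
2. $B\le_{2r}G$;
3. the homomorphism $g:\widehat B\to\widehat G$ is injective on $\widehat B[r]$, and maps no node of $\widehat B[r]\setminus\widehat C$ into $\widehat A$.

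*Proof.* Let $S=B\cap\widehat C$. These are the nodes that will carry both colors. By Lemmas 4.2(1) and 4.1(2), $\delta(S)=\delta(C)$ and $h:\widehat C\to\widehat A$ is an isomorphism on $S$. Identify $S$ with $h(S)$, and let $A_1=A\cup S$, a full subset of $\widehat A$. Let $G$ be the union of $A_1$ and $B$, with $A_1\cap B=S$ and with no edges other than theirs.

An edge of $B$ whose arguments lie in $S$ lies in $S$, and hence in $A_1$. Therefore $G$ is a graph, $A_1$ and $B$ are induced subgraphs, and $A_1$ is closed in $G$. Every $X\subseteq G$ satisfies

$$\delta(X)=\delta(X\cap A_1)+\delta(X\cap B)-\delta(X\cap S).\tag{2}$$

(1) Let $A\subseteq X$. Lemma 4.1(1) gives $\delta(X\cap A_1)\ge\delta(A)$. By inequality (1) and $C\le B$,

$$\delta(X\cap B)-\delta(X\cap S)\ \ge\ \delta\big((X\cap B)\cup S\big)-\delta(S)\ \ge\ 0.$$

So $\delta(X)\ge\delta(A)$ by (2). The size bound holds because $G\setminus A\subseteq B\setminus C$.

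(2) Let $B\subseteq X$ and $|X\setminus B|\le2r$. Then $X\cap A_1$ has at most $3r+1\le4r$ nodes outside $C$. By Lemma 4.1(1), $\delta(X\cap A_1)\ge\delta(C)=\delta(S)$. Equation (2) now gives $\delta(X)\ge\delta(B)$.

(3) Injectivity follows from part (2) and Lemma 4.1(2). By Lemma 4.2(1), $G\cap\widehat A=A_1$, which settles the claim for nodes of $B$.

For a new node $a=f(\bar a)$ in $\widehat B[r]\setminus\widehat C$, use induction on weight. Some argument $a_i$ is outside $\widehat C$, so $g(a_i)\notin\widehat A$. Hence the edge $(f,g\bar a,ga)$ is not in $A_1$. By injectivity it is not in $B$ either. It is therefore the defining edge of a new node of $\widehat G$, and that node is outside $\widehat A$ by Lemma 4.2(2). ∎

### 4.4. The Elimination Algorithm

Give each node $a$ of a completion a variable $\lambda_a$, its *label*. For a finite set $Z$ of nodes, let

$$\mathrm{Lab}(Z)\ :=\bigwedge_{(f,\bar a,b)\text{ an edge of }Z}\lambda_b\equiv_sf(\lambda_{\bar a}).$$

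If $Z\subseteq Z'$ are full, LK proves

$$\mathrm{Lab}(Z)\ \vdash\ \exists(\lambda_a)_{a\in Z'\setminus Z}\ \mathrm{Lab}(Z').$$

Indeed, choose $f(\lambda_{\bar a})$ as the label of each further node $f(\bar a)$, arguments first, and use reflexivity. We call this step *filling*.

Let $r_q=4^qs$. An *assignment* $\alpha$ maps all variables of $\Pi$ to nodes of a graph $C$. It gives every term $t$ a value $t^\alpha\in\widehat C$. For each formula or subformula $\psi$ of $\Pi$ we define a plain formula $\psi^{C,\alpha}$.

- $(t=u)^{C,\alpha}$ is $\top$ if $t^\alpha=u^\alpha$, and $\bot$ otherwise.
- $P(t_1,\dots,t_k)^{C,\alpha}$ is $P(\lambda_{t_1^\alpha},\dots,\lambda_{t_k^\alpha})$.
- The translation commutes with the connectives.
- If $\psi$ has depth $q$ and $r=r_q$, then

$$(\exists x\,\psi)^{C,\alpha}\ :=\ \bigvee_{(B,b)}\ \exists(\lambda_a)_{a\in\widehat B[r]\setminus\widehat C}\ \Big(\mathrm{Lab}(\widehat B[r])\wedge\psi^{B,\alpha[x\mapsto b]}\Big).$$

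The disjunction ranges over all pairs with $C\le B$, $|B\setminus C|\le r+1$ and $b\in B$, up to isomorphism over $C$.

By Lemma 4.2(3), the translation of a formula of depth $q$ has free labels only in $\widehat C[r_q]$. It depends on $\alpha$ only at the free variables. Moreover, if $t^\alpha\in C$, induction on $\psi$ gives

$$\psi[t/x]^{C,\alpha}=\psi^{C,\alpha[x\mapsto t^\alpha]}.\tag{3}$$

**Example 4.5.** Let $C$ be a single node $a$ with no edges, and let $\alpha(x)=a$. Given $\mathrm{Lab}(\widehat C[r_1])$, the translation of $\exists y\,f(y)=x$ is equivalent to $\exists z\ \lambda_a\equiv_sf(z)$. A disjunct in which the equation is true must contain an edge $(f,b,a)$. Conversely, adding one node $b$ with that edge leaves $\delta$ unchanged, so it gives one of the disjuncts. ∎

The algorithm has three steps.

- **(e1)** Start from the graph $C_0$ with one node and no edges, and label $\widehat{C_0}[r_s]$ by filling.
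- **(e2)** Translate $\Pi$ inference by inference (Lemma 4.8).
- **(e3)** Recover the end-sentence from its translation (Lemma 4.9).

### 4.5. Correctness

**Theorem 4.6.** The algorithm produces an LK-proof of the end-sentence of $\Pi$, of size $2^{2^{O(s)}}$.

We construct the derivations first and count their size at the end. For a homomorphism $h$, let $h(\cdot)$ denote the substitution of $\lambda_{h(a)}$ for each free label $\lambda_a$.

**Lemma 4.7.** Let $\varphi$ have depth $q$, let $C\le_{r_q}A$, and let $\alpha$ take values in $C$. With $h:\widehat C\to\widehat A$, LK proves

$$\mathrm{Lab}(\widehat A[r_q])\ \vdash\ \varphi^{A,\alpha}\leftrightarrow h(\varphi^{C,\alpha}).$$

*Proof.* We use induction on $\varphi$. The terms of an equation have their values in a full set with at most $s=r_0$ new nodes. So the equation has the same truth value on both sides, by Lemma 4.1(2). The other atoms and the connectives are immediate.

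Let $\varphi=\exists x\,\psi$, and let $r$ be the parameter in its translation. We have $C\le_{4r}A$ and may assume $\mathrm{Lab}(\widehat A[4r])$. We omit assignments, which send $x$ to $b$ throughout.

*From $A$ to $C$.* Take a disjunct $(G,b)$ of $\varphi^A$, with labels satisfying $\mathrm{Lab}(\widehat G[r])$ and $\psi^G$. By Lemma 4.1(3), $C\le_{4r}G$. Let $B$ be given by Lemma 4.3.

The homomorphism $g:\widehat B\to\widehat G$ extends $h$ and maps $\widehat B[r]$ into $\widehat G[r]$. So every conjunct of $g(\mathrm{Lab}(\widehat B[r]))$ occurs in $\mathrm{Lab}(\widehat G[r])$. The induction hypothesis for $B\le_rG$ gives $g(\psi^B)$. Thus the labels $\lambda_{g(a)}$ witness the disjunct $(B,b)$ of $h(\varphi^C)$.

*From $C$ to $A$.* Take a disjunct $(B,b)$ of $h(\varphi^C)$, with its witnessing labels. Let $G$ and $g$ be given by Lemma 4.4, and put

$$Z=\big(\widehat G[r]\cap\widehat A\big)\ \cup\ g(\widehat B[r]).$$

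By Lemma 4.2(3), the first part lies in $\widehat A[4r]$ and is already labelled. For $a\in\widehat B[r]\setminus\widehat C$, give $g(a)$ the witnessing label of $a$. By Lemma 4.4(3), this assigns exactly one label to each node of $Z$.

The set $Z$ is full in $\widehat G$, by Lemma 4.2(2) and because $g$ is a homomorphism. Each of its edges is an edge of $G$ or a defining edge. It therefore lies in $\widehat A[4r]$ or is the image of an edge of $\widehat B[r]$. So $\mathrm{Lab}(Z)$ holds, and filling extends it to $\mathrm{Lab}(\widehat G[r])$.

Since $g$ extends $h$, the witnessing labels satisfy $g(\psi^B)$. The induction hypothesis for $B\le_rG$ gives $\psi^G$. We have obtained the disjunct $(G,b)$ of $\varphi^A$. ∎

Let $R=r_s$. This bounds $r_q$ for every formula of $\Pi$.

**Lemma 4.8.** For every sequent $\Gamma\vdash\Delta$ of $\Pi$, every graph $C$ and every assignment $\alpha$ into $C$, LK proves

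$$\mathrm{Lab}(\widehat C[R]),\ \Gamma^{C,\alpha}\ \vdash\ \Delta^{C,\alpha}.$$

*Proof.* We use induction on $\Pi$. In an equality axiom, either some equation on the left translates to $\bot$, or corresponding terms denote the same nodes. In both cases the translation is trivially provable. Logical initial sequents, propositional rules, structural rules and cuts translate to themselves.

*The right rule for $\exists$.* Suppose $\exists x\,\psi$ is inferred from $\psi[t/x]$. Let $B$ be the least full set containing $t^\alpha$. Then $\widehat B=\widehat C$ as algebras, $C\le B$, and $|B\setminus C|\le s$.

By filling we may assume $\mathrm{Lab}(\widehat C[R+s])$, which includes $\mathrm{Lab}(\widehat B[R])$. Lemma 4.7 and (3) turn $\psi[t/x]^{C,\alpha}$ into $\psi^{B,\alpha[x\mapsto t^\alpha]}$. This gives the disjunct $(B,t^\alpha)$ of $(\exists x\,\psi)^{C,\alpha}$.

*The left rule for $\exists$.* Suppose $\exists x\,\psi$ is introduced with eigenvariable $y$. Treat each disjunct $(B,b)$ separately, taking its quantified labels as eigenvariables. Let $r$ be its parameter.

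By filling we may assume $\mathrm{Lab}(\widehat C[2R+1])$. The set $Z=(\widehat B[R]\cap\widehat C)\cup\widehat B[r]$ is full in $\widehat B$. Each of its edges lies in $\widehat C[2R+1]$ or in $\widehat B[r]$. So $\mathrm{Lab}(Z)$ holds, and filling gives $\mathrm{Lab}(\widehat B[R])$.

Now apply the induction hypothesis to the premise, with the graph $B$ and the assignment $\alpha[y\mapsto b]$. By (3), the translation of $\psi[y/x]$ is the formula supplied by the disjunct. The side formulas do not contain $y$. By Lemma 4.7, their translations over $B$ and over $C$ are equivalent. ∎

**Lemma 4.9.** Let $\varphi$ be plain and of depth $q$. Write $\varphi[\lambda_\alpha]$ for $\varphi$ with each free variable $x$ replaced by $\lambda_{\alpha(x)}$. Then LK proves

$$\mathrm{Lab}(\widehat C[r_q])\ \vdash\ \varphi^{C,\alpha}\leftrightarrow\varphi[\lambda_\alpha].$$

*Proof.* Let $t$ be a term of height $k\le s$ occurring in an atom. Induction on $t$, using Lemma 2.1(1) and (2), gives $\lambda_{t^\alpha}\equiv_{s-k}t[\lambda_\alpha]$. The atomic case follows by Lemma 2.1(3), and the connectives are immediate.

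Let $\varphi=\exists x\,\psi$. By the induction hypothesis, every disjunct of its translation implies $\varphi[\lambda_\alpha]$.

Conversely, let $B$ be $C$ with one isolated node $b$ added, and label $b$ with a witness for $\varphi[\lambda_\alpha]$. The set $(\widehat B[r]\cap\widehat C)\cup\{b\}$ is full, and its edges lie in $\widehat C[r_q]$. Filling gives $\mathrm{Lab}(\widehat B[r])$. The induction hypothesis then gives the disjunct $(B,b)$. ∎

#### Proof of Theorem 4.6

Since $C_0$ has no edges, $\mathrm{Lab}(C_0)$ is $\top$. Filling, followed by Lemmas 4.8 and 4.9, therefore proves the end-sentence in LK. It remains to count.

The recursion in Lemmas 4.7–4.9 has depth $O(s)$, and each level adds at most $R+1$ nodes to a graph. So all graphs that arise have $2^{O(s)}$ nodes.

An extension $C\le B$ adds no more edges than nodes. It is therefore described by at most $R+1$ edges, each with at most $s$ arguments. A node of weight $O(R)$ has a similar description. So there is a bound $K=2^{2^{O(s)}}$ on the number of disjuncts in each translated quantifier and on the size of each formula $\mathrm{Lab}$ that we use. It follows that every translated formula has size $K^{O(s)}$.

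Each instance of one of the three lemmas is derived from at most $K^{O(1)}$ instances at the next level of the recursion. The derivation connecting them has size polynomial in the formulas involved. The total size is thus $K^{O(s)}=2^{2^{O(s)}}$. ∎

This proves Theorem 1.1(1).

## 5. A Matching Lower Bound

With equality, a short formula can single out one element for each of doubly exponentially many numbers. We use a parity contradiction that is easy to refute once such elements have been chosen, and hard otherwise.

### 5.1. The Sentences

For $N\ge3$, let $\mathbb T_N$ be the three-dimensional cubical torus. Its *cells* are the pairs $(v,D)$ with $v\in(\mathbb Z/N)^3$ and $D\subseteq\{1,2,3\}$. The facets of $(v,D)$ are $(v,D\setminus\{i\})$ and $(v+e_i,D\setminus\{i\})$ for $i\in D$. Cells of dimension 1, 2 and 3 are *edges*, *squares* and *cubes*. In this section "edge" has only this meaning.

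We code cells by numbers below $8N^3$. We list the edges of a square or a cube in a fixed translation-invariant order. Let $\chi$ be 1 on the cube at the origin and 0 on all other cubes.

The signature has unary function symbols $f_0,f_1$, a 4-ary predicate $Q$, and finitely many *arithmetic* predicates. The arithmetic predicates name the relations on $\mathbb N$ used below. One of them, $\approx$, names equality of numbers, but for the logic it is an ordinary predicate.

We write arithmetic informally. Let $\mathrm{Ar}$ be a finite conjunction of sentences, in the arithmetic predicates only, that are true in $\mathbb N$. It includes:

- the axioms saying that $\approx$ is a congruence for the arithmetic predicates;
- the sentences $\forall x\exists y\ y\approx2x+b$ for $b=0,1$;
- the arithmetic facts used in Lemma 5.1, none of which depends on $n$.

Nothing says that $Q$, $f_0$ or $f_1$ respects $\approx$.

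Let $\mathrm{Par}(N)$ be the following statement. Whenever $a_1,\dots,a_{12}$ code the edges of a cube $c$ of $\mathbb T_N$, the number of faces of $c$ whose four edges $a_i$ satisfy $Q$ is congruent to $\chi(c)$ modulo 2. Define

$$U_n^-\ :=\ \mathrm{Ar}\wedge\exists m_0\dots m_n\,N\ \Big(m_0\approx2\wedge\bigwedge_{j<n}m_{j+1}\approx m_j^2\wedge3\le N\wedge8N^3\le m_n\wedge\mathrm{Par}(N)\Big),$$

$$U_n\ :=\ U_n^-\wedge\forall x\,\big(f_0(x)\approx2x\wedge f_1(x)\approx2x+1\big).$$

The sentences of Theorem 1.1(2) are $\neg U_n$ for $n\ge3$.

### 5.2. Short Refutations With Equality

**Lemma 5.1.** $U_n$ has an LK$^=$-refutation of size $n^{O(1)}$.

*Proof.* Fix witnesses $m_0,\dots,m_n,N$ and an element $o\approx0$. Define

$$P_0(x,y):=\ y=f_0(x)\vee y=f_1(x),$$

$$P_{j+1}(x,y):=\ \exists z\,\forall u\,v\,\big((u=x\wedge v=z)\vee(u=z\wedge v=y)\to P_j(u,v)\big).$$

The formula $P_j$ has size $O(j+1)$. With equality, $P_{j+1}(x,y)$ is equivalent to $\exists z\,(P_j(x,z)\wedge P_j(z,y))$ by a proof of polynomial size.

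We derive the following for $j=0,\dots,n$ in turn, universally quantified.

- (a) $P_j(x,y)\to\lfloor y/m_j\rfloor\approx x$.
- (b) $\lfloor e/m_j\rfloor\approx x\to\exists y\,(y\approx e\wedge P_j(x,y))$.
- (c) $P_j(x,y)\wedge P_j(x,y')\wedge y\approx y'\to y=y'$.

For $j=0$ they follow from the axiom on $f_0$ and $f_1$. The step for (a) and (b) uses the previous statement twice, together with $\lfloor\lfloor y/m\rfloor/m\rfloor=\lfloor y/m^2\rfloor$. For (c), let $z,z'$ be the two midpoints. By (a), both are $\approx\lfloor y/m_j\rfloor$. One use of (c) gives $z=z'$, and a second gives $y=y'$.

Call $a$ a *representative* if $P_n(o,a)$. By (b) and (c), every $e<m_n$ has a representative $a\approx e$, and it is unique up to $=$.

Let $\theta(q)$ say that there are four representatives that code the edges of the square $q$ and satisfy $Q$. Put

$$I(y):=\exists c\,\forall q<y\ (\text{bit }q\text{ of }c\text{ is }1\leftrightarrow\theta(q)),$$

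$$J(x):=\forall y\,(I(y)\to I(y+x)),\qquad L(x):=\forall y\,(J(y)\to J(xy)).$$

These formulas respect $\approx$ in their displayed argument, since it occurs only in arithmetic atoms.

We have $I(0)$. We also have $I(y)\to I(y+1)$, because one bit of $c$ can be changed. Hence $J(1)$ and $J(x)\to J(2x)$. These in turn give $L(2)$ and $L(x)\to L(x^2)$. In $n$ steps we obtain $L(m_n)$, then $J(m_n)$, and then $I(m_n)$. So some number $c$ records the value of $\theta$ on every square.

Each square is a face of exactly two cubes, while $\chi$ has odd sum. It is therefore an arithmetic fact that, for every $c$, the six bits recorded on the faces of some cube do not sum to its value of $\chi$.

Take representatives of the twelve edges of that cube. By uniqueness and the equality axioms, the bit of each face is the truth value of $Q$ on its four representatives. This contradicts $\mathrm{Par}(N)$.

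The argument consists of $O(n)$ fixed derivations, with formulas of size $O(n)$ substituted in them. ∎

### 5.3. Removing the Function Symbols

**Lemma 5.2.** If $U_n$ has an LK-refutation of size $s$, then $U_n^-$ has an LK-refutation of size $s^{O(1)}$ in its own signature.

*Proof.* Replace every term headed by a symbol outside the signature of $U_n$ by one fresh variable. Replace every atom with a predicate outside that signature by $\top$. Both changes preserve inferences. Every term now has the form $w(x)$ for a word $w$ over $\{f_0,f_1\}$.

Let $W$ be the set of all factors of these words, so that $|W|\le s^2+1$. Replace each variable $x$ by a tuple $\bar x=(x_w)_{w\in W}$, and let

$$T(\bar x)\ :=\bigwedge_{f_bw\in W}x_{f_bw}\approx2x_w+b.$$

Suppose the entries on a suffix-closed subset of $W$ satisfy their part of $T$. Then $\mathrm{Ar}$ lets us choose the remaining entries, shorter words first, so that all of $T$ holds. Call this *extension*.

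Let $\psi^\circ$ arise from $\psi$ by replacing each term $w(x)$ by $x_w$, and each quantifier $\exists x$ by $\exists\bar x$ relativized to $T$. For each sequent $\Gamma\vdash\Delta$ we derive $\Gamma^\circ\vdash\Delta^\circ$ from $\mathrm{Ar}$ and the hypotheses $T(\bar y)$ for its free variables $y$. When a variable disappears in an inference, its hypothesis is discharged by extension.

Only the right rule for $\exists$ needs a comment. Suppose $\exists x\,\psi$ is inferred from $\psi[v(y)/x]$. Take $x_w:=y_{wv}$ whenever $wv\in W$. These words $w$ form a suffix-closed set that includes every $w$ for which $w(x)$ occurs in $\psi$. Choose the other entries by extension. Then $T(\bar x)$ holds, and $\psi^\circ$ is the formula $\psi[v(y)/x]^\circ$.

The translated axiom on $f_0$ and $f_1$ follows from the definition of $T$. A function-free formula is equivalent to its translation, with $x$ read as the entry of $\bar x$ at the empty word. This follows by induction, using extension. All these derivations have polynomial size. ∎

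### 5.4. Refutations Need Many Variables

Fix $N=\lfloor2^{2^n/3}/2\rfloor$, so that $8N^3\le2^{2^n}$. We have $N\ge3$ for $n\ge3$.

**Lemma 5.3.** Every LK-refutation of $U_n^-$ in its own signature contains at least $N$ distinct variables.

To prove this, we give a semantics that satisfies $U_n^-$ and is sound for proofs with fewer variables. Cochains on $\mathbb T_N$ have coefficients in $\mathbb Z/2$, and $d$ denotes the coboundary.

An *element* is a pair consisting of a number and a bit. If its number codes an edge $(v,\{i\})$, we say that it *crosses* $(i,v_i)$. For a tuple $\bar a$ of elements, let $X(\bar a)$ consist of the cells $(v,D)$ such that, for each $i\in D$, some element of $\bar a$ crosses $(i,v_i)$.

The set $X(\bar a)$ is a subcomplex containing all vertices, and it grows with $\bar a$. It contains every cell all of whose edges are coded in $\bar a$. If $\bar a$ has fewer than $N$ entries, then $X(\bar a)$ is a product of three disjoint unions of paths. Its components are boxes, so on $X(\bar a)$ *every cocycle of positive degree is a coboundary*.

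Let $\tau$ be a 2-cochain. The pair $(\tau,\bar a)$ is *legal* if $\bar a$ has fewer than $N$ entries and $d\tau=\chi$ on $X(\bar a)$.

Write $(\tau,\bar a)\sim(\tau',\bar a')$ if there is a function $\gamma:\mathbb N\to\mathbb Z/2$ with the following two properties.

- Each $a_i'$ is obtained from $a_i$ by adding $\gamma(u)$ to its bit, where $u$ is its number.
- $\tau'=\tau+d\gamma$ on $X(\bar a)$, where $\gamma$ is read as a 1-cochain.

This is an equivalence relation, and it passes to subtuples, with repetitions allowed. As in §4.3, a context and a witness can be joined whenever they agree on their shared part.

**Lemma 5.4.** Let $(\tau,\bar a)$ be legal, with fewer than $N-1$ entries, and let $\bar b$ be a subtuple of $\bar a$. Let $(\tau',\bar b'c')$ be legal, with $(\tau,\bar b)\sim(\tau',\bar b')$. Then there is a legal pair $(\tau'',\bar ac)$ such that $\tau''=\tau$ on $X(\bar a)$ and $(\tau'',\bar bc)\sim(\tau',\bar b'c')$.

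*Proof.* After replacing $(\tau',\bar b'c')$ by an equivalent pair, we may assume that $\bar b'=\bar b$ and that $\tau'=\tau$ on $X(\bar b)$.

Choose $\rho$ with $d\rho=\chi$ on $X(\bar ac')$. On $X(\bar a)$ the cochain $\rho+\tau$ is a cocycle, so it equals $d\gamma_1$ there for some $\gamma_1$. Put $\tau''=\rho+d\gamma_1$.

On $X(\bar bc')$ the cochain $\tau''+\tau'$ is a cocycle, so it equals some $d\gamma$. On $X(\bar b)$ we have $d\gamma=0$, so there $\gamma=d\eta$ for a 0-cochain $\eta$. Replace $\gamma$ by $\gamma+d\eta$, and let it be zero on numbers that do not code edges.

Now $\gamma$ vanishes on the numbers in $\bar b$. Obtain $c$ from $c'$ by adding to its bit the value of $\gamma$ at its number. ∎

#### Proof of Lemma 5.3

Suppose a refutation uses a set $V$ of fewer than $N$ variables. A *state* is a pair $(\tau,\alpha)$, where $\alpha$ assigns elements to $V$ and $(\tau,\alpha(V))$ is legal. A constant assignment gives a state. Truth in a state is defined as follows.

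- Arithmetic atoms are evaluated on the numbers of the elements.
- $Q(x_1,\dots,x_4)$ holds if the four elements code the edges of a square $q$, in order, and their bits sum to $\tau(q)+1$.
- The connectives are classical.
- $\exists x\,\psi$ holds if $\psi$ holds in some state $(\tau',\alpha')$ such that $\alpha'=\alpha$ off $x$ and $\tau'=\tau$ on $X(\alpha(V\setminus\{x\}))$.

*Truth is invariant.* Let $\psi(\bar z)$ arise from $\psi(\bar y)$ by a capture-free substitution of variables. Suppose two states satisfy $(\tau,\alpha(\bar z))\sim(\tau',\alpha'(\bar y))$. We claim that $\psi(\bar z)$ holds in the first if and only if $\psi(\bar y)$ holds in the second.

For a $Q$-atom, adding $\gamma$ to the bits and $d\gamma$ to $\tau$ changes both sides of its condition equally. Arithmetic atoms and connectives are immediate. For $\exists x$, apply Lemma 5.4 with $\bar a=\alpha(V\setminus\{x\})$ and $\bar b=\alpha(\bar z)$. This carries a witness from the second state to the first, and the induction hypothesis applies. The converse is symmetric.

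*Every sequent of the refutation holds in every state.* Only the quantifier rules need checking.

For the right rule with term $y$, reassign $x$ to $\alpha(y)$. This gives a state, and invariance applies.

For the left rule with eigenvariable $y$, suppose the conclusion fails in $(\tau,\alpha)$. Apply Lemma 5.4 with $\bar a=\alpha(V\setminus\{y\})$, and with $\bar b$ the values of the free variables of the principal formula. It gives a state in which $y$ names a witness. By invariance, the side formulas keep their truth values, so the premise fails too.

*The sentence $U_n^-$ holds.* By Lemma 5.4 with $\bar b$ empty, a quantifier can give its variable any number. So arithmetic formulas have their standard truth values, and $\mathrm{Ar}$ holds. We may also give $m_0,\dots,m_n$ and $N$ their intended values.

For $\mathrm{Par}(N)$, take any state in which the twelve variables code the edges of a cube $c$. Then $c$ lies in $X(\alpha(V))$. In the sum of the six truth values of $Q$, each bit occurs twice. So that sum is $d\tau(c)=\chi(c)$, as required.

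The end-sequent $U_n^-\vdash$ therefore fails in some state, a contradiction. ∎

By Lemmas 5.2 and 5.3, an LK-refutation of $U_n$ of size $s$ satisfies $s^{O(1)}\ge N$. Hence $s\ge2^{\Omega(2^n)}$. Together with Lemma 5.1, this proves Theorem 1.1(2).

## 6. Comparison with Earlier Methods

The classical method reduces a proof to a Herbrand disjunction, where the equality axioms are no longer needed. Its cost is a tower whose height grows with the quantifier depth of the cuts. Our method keeps the cuts. Quantifier depth enters through the radius $r_q$, which is only multiplied by four at each level.

Avigad's elimination of Skolem functions [Avi03] is the closest transformation of proofs that we know. It also translates each sequent relative to finite approximations of the functions. It requires equality and a theory that codes finite functions by single elements, and then has polynomial cost. We have neither assumption, so our approximations are written out as tuples of labels. The results of [BHW12] concern cut-free proofs, and those of [Kom19] restrict the cuts.

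From [FGGKT12] we take the view of a mixed equality argument as an exchange of summaries over shared terms. There, both parties are given and the summaries are computed. Here, we must choose which witnesses to admit so that the summaries stay small. The condition $C\le_{4r}A$ says that the context has nothing more to report about short shared terms. Lemma 4.3 says that a new witness can add only one further report.

The function $\delta$ and the free union in Lemma 4.4 come from Hrushovski's construction [Hru93]. Closures of bounded size play a similar role in the theory of sparse random graphs [SS88, Las07]. We add labels from an arbitrary structure, their compatibility with completions, and the conversion into formal proofs.

The lower bound also uses known ingredients:

- the parity principle of Tseitin [Tse68], and its disguise by two-element classes, as in Cai, Fürer and Immerman [CFI92];
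- a semantics for proofs with few variables, in the style of Maddux [Mad83];
- the definition of $P_j$ by repeated doubling [FR79];
- Solovay's shortening of inductive formulas, described in [Pud98], which gives $J$ and $L$.

## 7. Conclusion

Equality can shorten proofs of sentences that do not mention it by two exponentials, and by no more. In terms of the size $s$ of the original proof, the worst case lies between $2^{2^{s^\varepsilon}}$, for some $\varepsilon>0$, and $2^{2^{O(s)}}$.

We have not determined the best exponent $\varepsilon$. Our lower bound uses two unary function symbols, and we leave open the exact cost when the only function symbol is a single unary one or a single binary one.
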